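# Reconnection, current layers and strong-field instability in two-dimensional inertial MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi proved that the magnetic equilibrium $\Phi_*=\sin kx$, $k\ge2$, of two-dimensional inertial MHD is nonlinearly unstable in a Sobolev norm, and left open whether this instability causes reconnection. We prove that it does, for every unstable tearing profile and for an open dense set of perturbation directions. A perturbation of size $\epsilon$ creates, in time $O(|\log\epsilon|)$, magnetic islands whose flux is bounded below independently of $\epsilon$. We also remove, for all $k\ge3$, the weak-field hypothesis from Choi's theorem on aligned equilibria, and make that instability nonlinear. Finally, we show that arbitrarily small analytic perturbations of $\sin kx$ produce arbitrarily large derivatives of the current, even when $k=1$.

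## 1. Setting and results

On $\mathbb T=(\mathbb R/\ell_1\mathbb Z)\times(\mathbb R/\ell_2\mathbb Z)$, with $\{g,h\}=g_xh_y-g_yh_x$, consider
$$\omega_t+\{\psi,\omega\}+\{\Phi,F\}=0,\qquad F_t+\{\psi,F\}=0,\qquad \Delta\psi=\omega,\quad(1-\Delta)\Phi=F. \tag{1}$$
The velocity is $u=\nabla^\perp\psi$, the magnetic field is $\nabla^\perp\Phi$, and the current is $J=\Delta\Phi$. The *square torus* has $\ell_1=\ell_2=2\pi$. By scaling, arbitrary periods cover every electron skin depth.

Every smooth pair $\psi_*(x),\Phi_*(x)$ is a steady state, which we call a *sheet*. Put $U=\psi_*'$ and $B=\Phi_*'$, so that $F_*'=B-B''$. A perturbation of $(\omega_*,F_*)$ is written $W=(w,f)$, with $w$ of mean zero, and we set $\xi=\Delta^{-1}w$ and $\phi=(1-\Delta)^{-1}f$. For integers $s\ge0$, let $\|W\|_s$ be the norm in $X^s=H_0^{s-1}\times H^s$. Thus $X^0$ is the energy space.

The linearized equation is $W_t=LW$, where
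$$LW=\big(-Uw_y+U''\xi_y-Bf_y+F_*'\phi_y,\ \ -Uf_y+F_*'\xi_y\big). \tag{2}$$
Let $L_\alpha$ be its restriction to the mode $e^{i\alpha y}$, $\alpha\in(2\pi/\ell_2)\mathbb Z$. Let $\Lambda\ge0$ be the supremum of the real parts of the eigenvalues of all the $L_\alpha$.

### Previous results

The best rigorous instability results for (1) that I know of are due to Choi [1], on the square torus.

- The aligned sheet $\psi_*=\sin kx$, $\Phi_*=a\sin kx$ is linearly unstable if $k\ge2$ and $a^2(1+k^2)<2$ (Theorem 2.1).
- The static sheet $\psi_*=0$, $\Phi_*=\sin kx$ has an explicitly counted unstable spectrum (Theorem 3.3).
- For $k\ge2$, the static sheet is nonlinearly unstable in $X^s$, $s\ge4$. Certain symmetric perturbations grow to a fixed small size (Theorem 4.2 and Corollary 4.3).

Choi notes that this gives neither topology change nor current-sheet formation, and that "connecting this instability directly to reconnection remains an open problem."

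Constantin and Hu [2] proved reconnection by merger for a different inertial model, which has two transported scalars; see also [3]. Reconnection in resistive MHD has been proved by counting magnetic nulls; see for example [4]. For (1), the tearing mode has been studied by asymptotics, trial functions and simulation [5, 6].

### New results

Define the *island flux* of $\Phi$ by
$$\mathcal R(\Phi)=\sup_{\Omega,\ \pm}\Big(\max_\Omega(\pm\Phi)-\max_{\partial\Omega}(\pm\Phi)\Big),$$
where $\Omega\subset\mathbb T$ ranges over closed topological discs. Each regular level between the two maxima contains a closed field line inside $\Omega$. So $\mathcal R$ measures the flux carried by a magnetic island.

Clearly $\mathcal R(\Phi\circ h)=\mathcal R(\Phi)$ for every homeomorphism $h$. Hence $\mathcal R$ is constant in any evolution in which the flux is frozen into some flow. It vanishes for every sheet.

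We call $\Phi_*$ a *tearing profile* if $B$ has only simple zeros and $BF_*'\ge0$. Then $F_*'$ vanishes at the zeros of $B$, so
$$q=F_*'/B=1-B''/B$$
is smooth and nonnegative. Let
$$\mathcal H=-\partial_x^2+B''/B,$$
the operator of classical tearing theory [7]. Since $\mathcal HB=0$ and $B$ changes sign, the lowest eigenvalue of $\mathcal H$ is $-\alpha_c^2$ for some $\alpha_c>0$.

**Theorem 1 (tearing instability implies reconnection).** Let $\psi_*=0$.

**(a)** If $BF_*'<0$ somewhere, every $L_\alpha$ with $\alpha\ne0$ has infinitely many positive eigenvalues. For a tearing profile and $\alpha\neq0$, the unstable eigenvalues of $L_\alpha$ are real, and their number equals the number of eigenvalues of $\mathcal H$ below $-\alpha^2$, with multiplicity. In particular, a tearing profile has $\Lambda>0$ if and only if $\ell_2>2\pi/\alpha_c$.

**(b)** Let $\Phi_*$ be a tearing profile with $\Lambda>0$. There are $\gamma>0$ and a nonzero finite-rank projection $P$ on $X^0$ with the following property. For every smooth real $V$ there are $\delta_0,C>0$ and $\rho(V)\ge0$ such that the solution with $W(0)=\epsilon V$ exists while $\theta:=\epsilon e^{\Lambda t}\le\delta_0$, and
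$$|\mathcal R(\Phi(t))-\rho(V)\theta|\le C\theta\,(\theta+e^{-\gamma t}). \tag{3}$$
Moreover, $\rho(V)>0$ whenever $PV\ne0$. In that case, for every small fixed $\delta$ and all small $\epsilon$,
$$\mathcal R(\Phi(0))=O(\epsilon),\qquad \mathcal R(\Phi(T_\epsilon))\ge\tfrac12\rho(V)\delta,\qquad T_\epsilon=\Lambda^{-1}\log(\delta/\epsilon).$$
Some $V$ with $PV\ne0$ perturb only the velocity, so that $\Phi(0)=\Phi_*$ exactly.

The next corollary answers Choi's question. It also gives a change of topology between two nondegenerate fields.

**Corollary 2.** On the square torus, Theorem 1(b) applies to $\Phi_*=\sin kx$ for every $k\ge2$. Moreover, there are $V$, $\delta$ and $1\le n<k$ such that, for all small $\epsilon$, the magnetic field has exactly $4k^2$ nulls at time $0$ and exactly $4kn$ nulls at time $T_\epsilon$. All these nulls are nondegenerate.

**Theorem 3 (nonlinear instability in energy).** For every sheet with $\Lambda>0$ there are a smooth real $V$ and $\lambda,\delta,c>0$ such that, for $0<\epsilon<\delta$, the solution with $W(0)=\epsilon V$ exists up to $T=\lambda^{-1}\log(\delta/\epsilon)$ and satisfies $\|u_1(T)\|_{L^2}\ge c$.

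Since $u_1=0$ for every sheet, this solution leaves an energy neighbourhood of the whole family of sheets.

**Theorem 4 (aligned sheets).** On the square torus, the sheet $\psi_*=\sin kx$, $\Phi_*=a\sin kx$ has a positive eigenvalue with a smooth eigenfunction in each of the following cases:

- $k\ge3$ and **every** $a\in\mathbb R$;
- $k=2$ and $a^2\notin(2/5,6/5]$;
- $k=1$, $a^2>3/2$ and $a^2\notin\{3,9/2\}$.

In all these cases it is nonlinearly unstable in the sense of Theorem 3.

**Theorem 5 (sharpness and current layers).** Let $\psi_*=0$ and $\Phi_*=\sin kx$ on the square torus.

**(a)** If $k=1$ and $\|W(0)\|_0\le\epsilon$ with $\epsilon$ small, then $\mathcal R(\Phi(t))\le C\sqrt\epsilon$ as long as the solution is smooth. Thus order-one reconnection from arbitrarily small data occurs exactly when $k\ge2$.

**(b)** For every $k\ge1$ there is an integer $N$ such that, for small $\epsilon$, the solution with $W(0)=(0,\epsilon\cos Ny)$ satisfies $\|W(t)\|_0\le C\epsilon$ throughout its lifespan. Nevertheless, for each integer $r\ge5$ and all small $\epsilon$, there is a time $t\le1/\epsilon$ in that lifespan at which
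$$\|J(t)\|_{C^r}\ge c_r\,\epsilon^{1-r/4}.$$

For $s\ge7$, part (b) gives growth in $X^s$ to an arbitrarily large size, rather than to a fixed small size.

**What is not proved.** The constant $\delta$ in Theorem 1 is small, and saturation of the islands is not described. The parameters omitted from Theorem 4 are not decided here. Theorem 5(b) concerns different solutions from those of Theorem 1, and it does not assert a singularity.

## 2. From linear to nonlinear growth

### Well-posedness

In velocity form, (1) reads
$$u_t+u\cdot\nabla u+\nabla p=F\nabla\Phi,\qquad F_t+u\cdot\nabla F=0.$$
The usual commutator and product estimates give
$$\tfrac{d}{dt}\|(u,F)\|_{H^s}\le C\big(\|\nabla u\|_\infty+\|F\|_{C^1}\big)\|(u,F)\|_{H^s}.$$
Local existence, uniqueness and persistence of smoothness for $s\ge4$ follow as for the Euler equations [13, Chapter 3]; see also [1, Lemma 4.1].

If $\|F\|_{C^1}$ is bounded on a finite time interval, then so is $\|\omega\|_\infty$, by (1). The Beale–Kato–Majda inequality
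$$\|\nabla u\|_\infty\le C(1+\|\omega\|_\infty)\log(e+\|u\|_{H^s})$$
then shows that **a smooth solution continues as long as $\|F\|_{C^1}$ is bounded**.

### The linear group

We have $L_0=0$. For $\alpha\ne0$, formula (2) shows that $L_\alpha+i\alpha U$ maps $X^s$ to $X^{s+1}$ within its Fourier mode, so it is compact. For $\operatorname{Re}z\ne0$, multiplication by $z+i\alpha U$ is invertible on every $X^s$.

By the Fredholm alternative and bootstrapping, the spectrum of $L_\alpha$ off the imaginary axis consists of eigenvalues with smooth eigenfunctions. This part of the spectrum is therefore independent of $s$. Since $L_\alpha$ is bounded, the spectral radius formula gives
$$\|e^{tL_\alpha}\|_{X^s\to X^s}\le C_{\alpha,s,\eta}\,e^{(\Lambda+\eta)t}\qquad(\eta>0,\ t\ge0). \tag{4}$$
Also $\Lambda<\infty$, because the transport energy estimate for (2) gives $\frac d{dt}\|W\|_4\le C\|W\|_4$.

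The next lemma uses Grenier's method [8], as does [1].

**Lemma 6.** Let $\lambda>\Lambda/2$. Let $V$ be smooth and real, with $\|e^{tL}V\|_s\le C_se^{\lambda t}$ for all $s$. Assume that $V$ has finitely many $y$-frequencies, or that the constants in (4) are independent of $\alpha$. Then for each $s\ge4$ there are $\delta_0,C>0$ such that the solution with $W(0)=\epsilon V$ exists while $\theta=\epsilon e^{\lambda t}\le\delta_0$, and
$$\|W(t)-\epsilon e^{tL}V\|_s\le C\theta^2.$$

*Proof.* The perturbation equation is $W_t=LW+\mathcal B(W,W)$, where
$$\mathcal B(W,\tilde W)=-\big(\{\xi,\tilde w\}+\{\phi,\tilde f\},\ \{\xi,\tilde f\}\big),\qquad\|\mathcal B(W,\tilde W)\|_s\le C\|W\|_{s+1}\|\tilde W\|_{s+1}.$$
Suppose that $W^a$ solves it up to a residual $R$. Put $(\omega^a,F^a)=(\omega_*,F_*)+W^a$ and $E=W-W^a$. Then
$$(\partial_t+u\cdot\nabla)E=-\big(\{\xi_E,\omega^a\}+\{\phi_E,F^a\}+\{\Phi,f_E\},\ \{\xi_E,F^a\}\big)-R.$$
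While $\|W^a\|_{s+1}\le1$ and $\|E\|_s\le1$, the velocity $u$ is bounded in $H^s$, and the bracket terms have $X^s$ norm at most $C\|E\|_s$. Hence
$$\tfrac d{dt}\|E\|_s\le C_0\|E\|_s+\|R\|_s, \tag{5}$$
where $C_0$ depends only on $s$ and the sheet.

Fix $N\geq 1$ with $(N+1)\lambda>C_0$. Put $W_1=e^{tL}V$ and
$$W_j(t)=\int_0^te^{(t-\tau)L}\sum_{p=1}^{j-1}\mathcal B(W_p,W_{j-p})\,d\tau,\qquad 2\le j\le N.$$
If $V$ has finitely many $y$-frequencies, so does each $W_j$. Under either hypothesis we may therefore use (4) with $\Lambda+\eta<2\lambda$. Induction gives $\|W_j\|_{s'}\le C_{j,s'}e^{j\lambda t}$ for every $s'$.

For $\theta\le1$, the sum $W^a=\sum_{j\le N}\epsilon^jW_j$ satisfies
$$\|W^a\|_{s+1}\le C\theta,\qquad\|W^a-\epsilon W_1\|_s\le C\theta^2,\qquad\|R\|_s\le C\theta^{N+1}.$$
Since $E(0)=0$, estimate (5) gives $\|E\|_s\le C\theta^{N+1}$. For small $\delta_0$ this closes the bootstrap, and the continuation criterion gives existence. ∎

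**Proof of Theorem 3.** Choose an eigenvalue $z$ of some $L_\alpha$ with $\lambda=\operatorname{Re}z>\Lambda/2$, and an eigenfunction $(\hat w,\hat f)$. Then $\alpha\ne0$. Also $\hat w\ne0$, since otherwise $(z+i\alpha U)\hat f=0$.

Let $V=\operatorname{Re}[(\hat w,\hat f)e^{i\alpha y}]$. Then $e^{tL}V$ is $e^{\lambda t}$ times a $y$-translate of $V$. Lemma 6 gives $\|u_1(t)\|_{L^2}\ge c_0\theta-C\theta^2$ with $c_0>0$. Take $\theta=\delta$ small. ∎

## 3. Reconnection

In this section $U=0$, so $L$ is bounded on every $X^s$.

### 3.1 Proof of Theorem 1(a)

Fix $\alpha\ne0$ and put $K=\alpha^2-\partial_x^2$ and $G=(1+K)^{-1}$. Equation (2) becomes
$$w_t=-i\alpha(B-F_*'G)f,\qquad f_t=-i\alpha F_*'K^{-1}w.$$
Thus $v=K^{-1/2}w$ solves $v_{tt}=-S_\alpha v$, where
$$S_\alpha=\alpha^2K^{-1/2}Q_\alpha K^{-1/2},\qquad Q_\alpha=BF_*'-F_*'GF_*'.$$
The form $Q_\alpha$ is the potential energy of the energy principle in [6]. The operators $S_\alpha$ are compact, self-adjoint, and bounded uniformly in $\alpha$.

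For $z\ne0$, the solutions of $L_\alpha W=zW$ correspond bijectively to those of $S_\alpha v=-z^2v$, through
$$w=K^{1/2}v,\qquad f=F_*'\zeta,\qquad\zeta=-i\alpha z^{-1}K^{-1/2}v. \tag{6}$$
So the unstable eigenvalues are real, and their number is the negative index $n_-(S_\alpha)$.

For bounded $T$ and bounded self-adjoint $A$, the index $n_-(T^*AT)$ equals the negative index of the form $A$ on $\overline{\operatorname{Ran}T}$. Indeed, strict negativity on a finite-dimensional space survives a small change of its basis. In particular, $n_-(S_\alpha)=n_-(Q_\alpha)$.

If $BF_*'<0$ on an interval, then $Q_\alpha$ is negative on all nonzero functions supported there. The index is then infinite.

For a tearing profile,
$$Q_\alpha=(\sqrt qB)\,(I-\sqrt qG\sqrt q)\,(\sqrt qB).$$
The closure of the range of $\sqrt qB$ is $L^2(\{q>0\})$, and the middle factor is the identity on its orthogonal complement. The compact operators $\sqrt qG\sqrt q$ and $G^{1/2}qG^{1/2}$ have the same nonzero eigenvalues, with multiplicity. Hence
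$$n_-(Q_\alpha)=n_-(I-G^{1/2}qG^{1/2})=n_-(G^{-1}-q)=n_-(\mathcal H+\alpha^2).\qquad∎$$

From now on $\Phi_*$ is a tearing profile with $\Lambda>0$, and $\mathcal Z$ is the finite zero set of $B$.

### 3.2 Every growing mode moves flux across a neutral line

**Lemma 7.** If $(w,f)$ is an eigenfunction of $L_\alpha$ with positive eigenvalue, then $\phi=Gf$ is nonzero at some point of $\mathcal Z$.

*Proof.* By (6), $f=qB\zeta$ and $\langle Q_\alpha\zeta,\zeta\rangle=-\|v\|^2<0$. On the other hand,
$$\langle Q_\alpha\zeta,\zeta\rangle=\int qB^2|\zeta|^2-\langle f,\phi\rangle.$$
Completing the square and using $f=(1+K)\phi$ gives
$$\langle Q_\alpha\zeta,\zeta\rangle=\int q|B\zeta-\phi|^2+\langle(\mathcal H+\alpha^2)\phi,\phi\rangle. \tag{7}$$
Suppose that $\phi$ vanishes on $\mathcal Z$. The zeros of $B$ are simple, so $\phi=B\eta$ with $\eta$ smooth and periodic. Since $B\,\mathcal H(B\eta)=-(B^2\eta')'$, we get
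$$\langle\mathcal H\phi,\phi\rangle=\int B^2|\eta'|^2\ge0.$$
The right side of (7) is then nonnegative, a contradiction. ∎

### 3.3 The island flux to first order

**Lemma 8.** If $\varepsilon=\|\phi\|_{C^1(\mathbb T)}$ is small, then
$$\mathcal R(\Phi_*+\phi)=\max_{x_0\in\mathcal Z}\operatorname{osc}\phi(x_0,\cdot)+O(\varepsilon^2).$$

*Proof.* Write $\Phi=\Phi_*+\phi$.

*Upper bound.* Suppose $\max_\Omega\Phi>\max_{\partial\Omega}\Phi$. The maximum is attained at an interior critical point $(x_1,y_1)$. There $|B(x_1)|\le\varepsilon$, so $|x_1-x_0|\le C\varepsilon$ for some $x_0\in\mathcal Z$. The circle $\{x=x_1\}$ is not contractible, so it meets $\partial\Omega$. Therefore
$$\max_\Omega\Phi-\max_{\partial\Omega}\Phi\le\operatorname{osc}\phi(x_1,\cdot)\le\operatorname{osc}\phi(x_0,\cdot)+C\varepsilon^2.$$
The same argument applies to $-\Phi$.

*Lower bound.* Let $x_0\in\mathcal Z$. After changing signs, we may assume
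$$\Phi_*(x)\le\Phi_*(x_0)-c(x-x_0)^2\qquad\text{for }|x-x_0|\le h,$$
with fixed small $c,h>0$. In this strip,
$$\Phi(x,y)\le\Phi(x_0,y)+\varepsilon|x-x_0|-c(x-x_0)^2\le\Phi(x_0,y)+\varepsilon^2/4c.$$
Let $y_0$ minimize $\phi(x_0,\cdot)$, and take
$$\Omega=[x_0-h,x_0+h]\times[y_0+\tau,\ y_0+\ell_2-\tau].$$
On its horizontal sides, $\Phi\le\Phi(x_0,y_0)+\varepsilon\tau+\varepsilon^2/4c$. On its vertical sides, $\Phi\le\Phi(x_0,y_0)$, provided $2\varepsilon\le ch^2$. Letting $\tau\to0$ gives $\mathcal R(\Phi)\ge\operatorname{osc}\phi(x_0,\cdot)-\varepsilon^2/4c$. ∎

### 3.4 Proof of Theorem 1(b)

Put $S_0=0$ and $S=\bigoplus_\alpha S_\alpha$, a bounded self-adjoint operator. By part (a), its negative spectrum consists of finitely many eigenvalues of finite multiplicity. The lowest is $-\Lambda^2$; let $\Pi$ be its spectral projection.

For a linear solution, $v=(-\Delta)^{-1/2}w$ solves $v_{tt}=-Sv$. By the spectral theorem there is $\Lambda'\in(0,\Lambda)$ such that
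$$v(t)=\tfrac12e^{\Lambda t}\,\Pi\big(v(0)+\Lambda^{-1}v_t(0)\big)+O_{L^2}\big(e^{\Lambda't}\|W(0)\|_0\big). \tag{8}$$
Integrating $f_t=-F_*'\partial_y(-\Delta)^{-1/2}v$ gives
$$e^{tL}=e^{\Lambda t}P+O(e^{\Lambda't})\qquad\text{on }X^0. \tag{9}$$
Here $P$ is a real bounded projection onto $\ker(L-\Lambda)$, which is a finite-dimensional space of smooth functions.

The operator $L$ commutes with $\partial_y$. The commutator $[\partial_x,L]$ has the same form as $L$, with differentiated coefficients, so it is bounded on every $X^s$. Duhamel's formula and induction on $s$ give exponents $m_s$ with
$$\|e^{tL}\|_{X^s\to X^s}\le C_s(1+t)^{m_s}e^{\Lambda t}.$$
In particular, (4) holds uniformly in $\alpha$.

Interpolate the remainder in (9) between $X^0$ and $X^{2s}$. With $\gamma=(\Lambda-\Lambda')/3$, this gives, for smooth $V$,
$$\|e^{tL}V-e^{\Lambda t}PV\|_s\le C_{s,V}\,e^{(\Lambda-\gamma)t}.$$
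Lemma 6 now applies with $\lambda=\Lambda$ and yields
$$\|W(t)-\theta PV\|_s\le C\theta\,(\theta+e^{-\gamma t}). \tag{10}$$

Let $\phi_{PV}$ be the magnetic potential of $PV$, and define
$$\rho(V)=\max_{x_0\in\mathcal Z}\operatorname{osc}\phi_{PV}(x_0,\cdot).$$
Estimate (3) follows from (10) and Lemma 8.

If $PV\ne0$, one of its Fourier components with $\alpha\ne0$ is an eigenfunction of $L_\alpha$. By Lemma 7, some $\phi_{PV}(x_0,\cdot)$ has a nonzero Fourier coefficient at that frequency. Hence $\rho(V)>0$.

Finally, let $V^+=(w^+,f^+)$ be a nonzero real element of $\ker(L-\Lambda)$. The datum $(w^+,0)$ has $v_t(0)=0$, so (8) gives $P(w^+,0)=\frac12V^+\ne0$. ∎

### 3.5 Proof of Corollary 2

Here $q=1+k^2$ and $\mathcal H=-\partial_x^2-k^2$, so $\alpha_c=k>1$. Thus $\Lambda$ is a positive eigenvalue of $L_n$ for some $1\le n<k$.

Translation by $\pi/k$ changes the signs of $B$ and $F_*'$, so it commutes with $S_n$. Choose $v$ in (6) to be an eigenvector of this translation as well. Then $|\phi|$ takes the same value at all $2k$ points of $\mathcal Z$, and this value is nonzero by Lemma 7.

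Let $V^+=(w^+,f^+)$ be the real part of this mode, with potential $\phi^+$. Each function $\phi^+_y(x_0,\cdot)$, $x_0\in\mathcal Z$, has exactly $2n$ zeros, all simple.

Take $V=(w^+,\cos ky)$. Since $L_{\pm k}$ has no positive eigenvalue, $PV=\frac12V^+$. Initially
$$\Phi(0)=\sin kx+\frac{\epsilon\cos ky}{1+k^2},$$
which has exactly $4k^2$ critical points, all nondegenerate.

By (10), $\Phi(T_\epsilon)=\Phi_*+\delta g$, where $g$ is as close to $\frac12\phi^+$ in $C^2$ as we wish if first $\delta$ and then $\epsilon$ are small. The set $\{\Phi_x=0\}$ consists of $2k$ graphs $x=X(y)$, with $\|X-x_0\|_{C^1}=O(\delta)$.

On each graph, $g_y(X(y),y)$ is $C^1$-close to $\frac12\phi_y^+(x_0,y)$, so it has exactly $2n$ zeros, all simple. At these points
$$\det\nabla^2\Phi=\delta\,\Phi_{xx}\,\frac d{dy}g_y(X(y),y)\ne0.\qquad∎$$

## 4. Aligned sheets

The case $a=0$, $k\ge2$ is classical [9] and is included in [1, Theorem 2.1]. Assume $a\ne0$ and put
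$$\kappa=k^2,\qquad\beta=a^2(1+\kappa),\qquad\nu=\beta-1.$$
For integers $m$ and $n\ge1$, substitute
$$(w,af)=e^{\lambda t}\sum_{j\in\mathbb Z}(-i)^jb_j\,e^{i(m+jk)x+iny},\qquad b_j\in\mathbb C^2,$$
into (2). With $\mu=2\lambda/(nk)$ and $K_j=(m+jk)^2+n^2$, we obtain
$$\mu b_j=M_{j-1}b_{j-1}-M_{j+1}b_{j+1},\qquad M_j=\begin{pmatrix}1-\dfrac{\kappa}{K_j}&\dfrac{K_j-\kappa}{K_j+1}\\[2mm]\dfrac{\beta}{K_j}&1\end{pmatrix}. \tag{11}$$
We call this the *full chain* $(m,n)$. For $m=0$, the *half chain* $n$ is (11) for $j\ge1$ with $b_0=0$. Its solutions extend to the full chain by $b_{-j}=(-1)^{j+1}b_j$.

A nonzero $\ell^2$ solution with $\mu>0$ gives an unstable eigenfunction, which is smooth by Section 2. We have
$$\det M_j=\frac{(K_j-\kappa)(K_j-\nu)}{K_j(K_j+1)},\qquad\operatorname{tr}M_j=2-\frac\kappa{K_j}.$$
Call $j$ *negative* if $K_j$ lies strictly between $\kappa$ and $\nu$, and *singular* if $K_j\in\{\kappa,\nu\}$.

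### 4.1 A parity criterion

Perturbation determinants were used for the Euler equations in [10]. The facts about trace-class operators used below are in [14].

**Lemma 9.** A chain has a nonzero $\ell^2$ solution for some $\mu>0$ in each of these cases:

1. No index is singular, and the number of negative indices is odd.
2. The chain is full, exactly one index $j_0$ is singular, and $\operatorname{tr}M_{j_0}\prod_{j\ne j_0}\det M_j<0$.

*Proof.* Write the chain as $\mu b=DMb$, where $M=\bigoplus M_j$ and $(Dp)_j=p_{j-1}-p_{j+1}$. On either index set, $D$ is skew-adjoint with trivial kernel. So $r_\mu=(\mu-D)^{-1}$ satisfies $\|\mu r_\mu\|\le1$ and $\|Dr_\mu\|\le1$, and $\mu r_\mu\to0$ strongly as $\mu\downarrow0$.

Let $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $M_\infty=I+E$. Since $E^2=0$,
$$R_\mu:=(\mu-DM_\infty)^{-1}=r_\mu+EDr_\mu^2.$$
Thus $\|\mu R_\mu\|\le2$, and $\mu R_\mu\to0$ strongly as $\mu\downarrow0$.

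The operator $\Gamma=M_\infty^{-1}M-I$ is trace class, because its blocks are $O(j^{-2})$. Set
$$A_\mu=R_\mu(\mu-DM)=I-R_\mu DM_\infty\Gamma=I+\Gamma-\mu R_\mu\Gamma.$$
The Fredholm determinant $\det A_\mu$ is real and continuous for $\mu>0$, and tends to $1$ as $\mu\to\infty$. Each of its zeros gives a solution. It therefore suffices to show that it is negative for small $\mu$.

As $\mu\downarrow0$, we have $\mu R_\mu\Gamma\to0$ in trace norm. So $\det A_\mu\to\prod_j\det M_j$, which proves case 1.

For case 2, let $\tau=(\sqrt{\mu^2+4}-\mu)/2$. On $\mathbb Z$ the entries of $r_\mu$ are $\pm\tau^{|i-j|}/\sqrt{\mu^2+4}$, with sign $+$ on the diagonal. Also
$$R_\mu=(I-E)r_\mu-E\mu\,\partial_\mu r_\mu.$$
The quantity $\mu l\tau^l$ is bounded for $l\ge0$ and $0<\mu\le1$. Hence the blocks of $R_\mu$ are uniformly bounded, and its diagonal blocks tend to $\frac12M_\infty^{-1}$.

Split off the index $j_0$. The off-diagonal row of $A_\mu$ has norm $O(\mu)$, and the off-diagonal column has norm $o(1)$. The complementary block converges in trace norm to the invertible operator $\bigoplus_{j\ne j_0}M_\infty^{-1}M_j$. The Schur complement is therefore
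$$M_\infty^{-1}\Big[\big(I-\tfrac\mu2M_\infty^{-1}\big)M_{j_0}+\tfrac\mu2I+o(\mu)\Big].$$
Since $\det M_{j_0}=0$, its determinant is $\frac\mu2\operatorname{tr}M_{j_0}+o(\mu)$. Thus
$$\det A_\mu=\frac\mu2\operatorname{tr}M_{j_0}\prod_{j\ne j_0}\det M_j+o(\mu),$$
which is negative for small $\mu$. ∎

### 4.2 Nearly equal velocity and magnetic field

When $|a|=1$ we have $\nu=\kappa$, so no index is negative and parity alone gives nothing. Near this value we find a sign change at a finite growth rate instead.

**Lemma 10.** Let $k\ge3$. Put $\beta_3=9$, and $\beta_k=(k-1)^2+1$ for $k\ge4$. If $\beta_k\le\beta\le\kappa+2$, the full chain $(0,1)$ has a nonzero $\ell^2$ solution with $\mu\ge\sqrt2$.

*Proof.* Seek a solution with $b_{-j}=(-1)^jb_j$. Put $z=\mu^2\ge2$ and $p_j=M_jb_j$. The equations for $j\ge2$ hold if $p_j=\mu^{-1}Z_jp_{j-1}$ and
$$Z_j=(M_j^{-1}+z^{-1}Z_{j+1})^{-1}. \tag{12}$$
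The equations for $j=0,1$ then become
$$\mu b_0=-2M_1b_1,\qquad(z+YM_1)b_1=0,\qquad Y:=2M_0+Z_2. \tag{13}$$

*Step 1: bounds on the tail.* Start (12) from $Z_{N+1}=0$. We claim that
$$0\le Z_j\le M_j\ \text{ entrywise},\qquad\det Z_j\ge0\qquad(2\le j\le N+1). \tag{14}$$
For $j\ge2$, the number $d_j=\det M_j$ satisfies $0<d_j\le M_j^{12}\le M_j^{11}\le1$, since $1\le\beta<K_j+1$. Also $M_{j+1}^{21}\le M_j^{21}$. With $Z'=Z_{j+1}$, formula (12) reads
$$Z_j=\frac{M_j+z^{-1}d_j\operatorname{adj}Z'}{1+z^{-1}\operatorname{tr}(M_jZ')+z^{-2}d_j\det Z'}.$$

Assume (14) for $Z'$. The denominator is at least $1+z^{-1}(M_j^{11}Z'^{11}+Z'^{22})$. Each off-diagonal numerator lies between $0$ and the corresponding entry of $M_j$. The diagonal numerators are positive, and are at most $M_j^{11}(1+Z'^{22}/z)$ and $1+M_j^{11}Z'^{11}/z$ respectively. Finally, $\det Z_j$ is $d_j$ divided by the denominator. This proves (14), and shows that $Z_j$ is continuous in $z$.

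*Step 2: a sign change.* By (14), $Z_2\le\left(\begin{smallmatrix}1&3/4\\1/3&1\end{smallmatrix}\right)$. We have
$$2M_0=\begin{pmatrix}2-2\kappa&1-\kappa\\2\beta&2\end{pmatrix},\qquad M_1=\begin{pmatrix}\frac1{\kappa+1}&\frac1{\kappa+2}\\ \frac\beta{\kappa+1}&1\end{pmatrix},\qquad\det M_1=\frac{\kappa+2-\beta}{(\kappa+1)(\kappa+2)}\ge0.$$
Consequently,
$$(\kappa+1)\operatorname{tr}(YM_1)\le(3-2\kappa)+\beta(\tfrac74-\kappa)+(2\beta+1)+3(\kappa+1)=\kappa+7-\beta(\kappa-\tfrac{15}4),$$
$$\det Y\le-2(2\kappa-3)+(\kappa-1)(2\beta+\tfrac13)\le(\kappa-1)(2\beta-3).$$
So $g_N(z)=\det(z+YM_1)$ satisfies $(\kappa+1)g_N(2)\le h(\beta)$, where
$$h(\beta)=6\kappa+18-\beta\big(2\kappa-\tfrac{15}2\big)+\frac{\kappa-1}{\kappa+2}(\kappa+2-\beta)(2\beta-3).$$

The function $h$ decreases for $\beta\ge(2\kappa+7)/4$, and this range contains ours when $k=3,4$. For $k=3$ we have $h(9)=-15/22$, and for $k=4$ we have $h(10)=-53/3$. For $k\ge5$ we have $\beta\ge17$ and $\kappa+2-\beta\le2k$, so
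$$h(\beta)\le6\kappa+18-\beta\big(2\kappa-4k-\tfrac{15}2\big)\le6\kappa+18-\tfrac{17}2\kappa<0.$$
Thus $g_N(2)<0$ in every case. By (14), $g_N(z_1)>0$ for some large $z_1$ independent of $N$. Hence $g_N$ has a zero $z_N\in[2,z_1]$.

*Step 3: passage to the limit.* Along a subsequence, $z_N$ converges to some $z\ge2$, and each $Z_j$, evaluated at $z_N$, converges. The limits satisfy (12), (14) and $\det(z+YM_1)=0$. Choose $b_1\ne0$ and $b_0$ satisfying (13).

By (14), $|p_j|\le\mu^{1-j}M_j\cdots M_2|p_1|$ entrywise. The matrices $M_j$ converge to $M_\infty$, whose spectral radius is $1<\mu$. So $p_j$ and $b_j=M_j^{-1}p_j$, $j\ge2$, decay exponentially. ∎

### 4.3 Proof of Theorem 4

We use case 1 of Lemma 9 unless stated otherwise.

**Weak fields.** If $k\ge2$ and $\nu<(k-1)^2$, the full chain $(0,k-1)$ has no singular index, and only $j=0$ is negative. If $k=2$ and $\nu=1$, case 2 applies to this chain, since $\operatorname{tr}M_0=-2$.

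**Intermediate fields.** Lemma 10 covers $(k-1)^2\le\nu\le\kappa+1$ for $k\ge4$, and $8\le\nu\le10$ for $k=3$. For $k=3$ it remains to treat $4\le\nu<8$.

- If $4\le\nu<5$, use the full chain $(2,1)$. Its values $K_j$, in increasing order, are $2,5,17,\dots$, and only the index with $K_j=5$ is negative.
- If $5\le\nu<8$, use the full chain $(2,2)$. Its values are $5,8,20,\dots$, and only the index with $K_j=8$ is negative. At $\nu=5$, case 2 applies, since the singular matrix has trace $1/5$.

**Strong fields.** If $\kappa+1<\nu<4\kappa+1$, the half chain $n=1$ has no singular index, and only $j=1$ is negative.

Next suppose that $k<n<\sqrt\nu$ and that $\nu-n^2$ is not of the form $j^2\kappa$. Then the full chain $(0,n)$ has no singular index. Its negative indices form a set symmetric about $0$ and containing $0$, so their number is odd.

Let $k\ge2$ and $\nu\ge4\kappa+1$, so that $\nu>(k+2)^2$. One of $n=k+1$ and $n=k+2$ works. Otherwise $2k+3=(j^2-l^2)\kappa$ for some $j>l\ge1$, which is impossible because $2k+3<3\kappa$.

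Finally let $k=1$ and $\nu\ge5$. The choice $n=2$ works unless $\nu=4+j^2$. If $j\ge3$, the choice $n=3$ works unless $j^2-5$ is a square, that is, unless $\nu=13$. For $\nu=13$, the half chain $n=1$ has no singular index and exactly three negative ones. Only $\nu=5$ and $\nu=8$ remain, and these are $a^2=3$ and $a^2=9/2$. ∎

## 5. Energy stability and current layers

We use the normalized measure on the square torus and keep $\kappa=k^2$. Equation (1) gives
$$\tfrac12\tfrac d{dt}\|u\|_{L^2}^2=\int\psi\{\Phi,F\}=\tfrac12\tfrac d{dt}\int F\Phi.$$
Since $\int F$ and $\int F^2$ are also conserved, so is
$$\mathcal E=\|u\|_{L^2}^2+\sum_{m\in\mathbb Z^2\setminus0}\Big(\frac1{1+\kappa}-\frac1{1+|m|^2}\Big)|\hat F_m|^2. \tag{15}$$

### Proof of Theorem 5(a)

We use Arnold's energy–Casimir method together with a higher moment, as in [11]. For $k=1$, the coefficients in (15) vanish when $|m|=1$ and are at least $1/6$ otherwise. Since $\mathcal E=O(\epsilon^2)$ and $\hat F_0=O(\epsilon)$,
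$$F=F^{(1)}+O_{L^2}(\epsilon),\qquad F^{(1)}=A_1\sin(x-c_1)+A_2\sin(y-c_2).$$
The amplitudes $A_i(t)\ge0$ are bounded and continuous.

Let $\tilde F$ be the function $F_*=2\sin x$ transported by $u$. Then $\|F-\tilde F\|_{L^2}=O(\epsilon)$. Both $\tilde F$ and $F^{(1)}$ are uniformly bounded, so their second and fourth moments differ by $O(\epsilon)$. The moments of $\tilde F$ are $2$ and $6$. Therefore
$$A_1^2+A_2^2=4+O(\epsilon),\qquad\tfrac38(A_1^2+A_2^2)^2+\tfrac34A_1^2A_2^2=6+O(\epsilon).$$
It follows that $A_1^2A_2^2=O(\epsilon)$. By continuity from $t=0$, we get $A_2=O(\sqrt\epsilon)$.

The operator $(1-\Delta)^{-1}$ maps $L^2$ to $L^\infty$, so $\Phi$ is uniformly $O(\sqrt\epsilon)$-close to a function of $x$ alone. The functional $\mathcal R$ vanishes on such functions and is $2$-Lipschitz in $L^\infty$. ∎

### Proof of Theorem 5(b)

The proof exploits a force imbalance on the neutral line, similar to the one in the linear theory of Hahm and Kulsrud [12]. Conservation laws control the nonlinear terms.

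Translate so that $\Phi_*=\cos kx$, and let $N>k$. By uniqueness, $F$ remains even and $\omega$ remains odd in each variable. Both keep the periods $2\pi/k$ in $x$ and $2\pi/N$ in $y$. Hence $p_0=(0,0)$ and $p_1=(0,\pi/N)$ are stagnation points. Since $F$ is transported,
$$f(t,p_0)-f(t,p_1)=2\epsilon\qquad\text{for all }t. \tag{16}$$

*Step 1: smallness in energy.* The mean of $F$ is zero. Every other admissible frequency, except $(\pm k,0)$, has $|m|^2\ge\kappa+1$. Since $\mathcal E\le\epsilon^2$, formula (15) gives $\|u\|_{L^2}\le C\epsilon$ and $F=A(t)\cos kx+O_{L^2}(\epsilon)$, with orthogonal remainder. Conservation of $\int F^2$ and continuity give $A=1+\kappa+O(\epsilon^2)$. Thus
$$\|u\|_{L^2}+\|f\|_{L^2}\le C_k\epsilon, \tag{17}$$
with $C_k$ independent of $N$. By Cauchy–Schwarz,
$$|\phi(p_0)-\phi(p_1)|\le2\sum_{|m|\ge N}\frac{|\hat f_m|}{1+|m|^2}\le\frac{C_k\epsilon}N.$$
Put $g=f-(1+\kappa)\phi$. By (16), we can fix $N$, depending only on $k$, so that
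$$g(t,p_0)-g(t,p_1)\ge\tfrac32\epsilon\qquad\text{for all }t. \tag{18}$$

*Step 2: a localized moment of vorticity.* Choose $\varrho\in C_c^\infty((1,2))$ with integral $1$ and vanishing moments of orders $1,\dots,r-1$. For small $h$, let $\varrho_h$ be the periodization of $h^{-1}\varrho(\cdot/h)$. Define
$$\chi(x,y)=\frac{\varrho_h(x)}{B(x)}\,\vartheta(y),\qquad\vartheta'(y)=\varrho_h(y)-\varrho_h(y-\pi/N),\qquad\vartheta(0)=0.$$
The function $\vartheta$ is periodic and bounded uniformly in $h$. On the support of $\varrho_h$ we have $|B|\simeq h$. Hence $\chi$ is smooth and $\|\nabla^j\chi\|_\infty\le Ch^{-2-j}$ for $j\le2$.

Let $I(t)=\iint\omega\chi\,dx\,dy$. By (17), $|I|\le C\epsilon h^{-3}$. Since $\{\Phi,F\}=Bg_y+\{\phi,f\}$,
$$I'=\iint g\,\varrho_h(x)\vartheta'(y)+\iint\omega\,u\cdot\nabla\chi+\iint f\{\phi,\chi\}.$$

Because $u\cdot\nabla\omega=\operatorname{curl}\operatorname{div}(u\otimes u)$, the second integral is bounded by $C\|u\|_{L^2}^2\|\nabla^2\chi\|_\infty\le C\epsilon^2h^{-4}$. The third is bounded by $C\epsilon^2h^{-3}$.

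In the first integral, apply Taylor's formula to $f$ at $p_0$ and $p_1$, and use $\|\phi\|_{C^{1/2}}\le C\|f\|_{L^2}$. The moment conditions show that this integral equals
$$g(p_0)-g(p_1)+O\big(h^r\|f\|_{C^r}+\epsilon h^{1/2}\big).$$
Take $h=C_1\epsilon^{1/4}$, with $C_1$ large and fixed. For small $\epsilon$, inequality (18) then gives
$$I'(t)\ge\epsilon-C_2h^r\|f(t)\|_{C^r},\qquad|I(t)|\le C\epsilon^{1/4}. \tag{19}$$

*Step 3: conclusion.* Suppose that $C_2h^r\|f(t)\|_{C^r}\le\epsilon/2$ at every time $t\le1/\epsilon$ in the lifespan. By the continuation criterion, the solution then exists up to time $1/\epsilon$. Since $I(0)=0$, the first inequality in (19) gives $I(1/\epsilon)\ge1/2$. This contradicts the second.

Therefore $\|f(t)\|_{C^r}\ge c\,\epsilon^{1-r/4}$ at some such time. Finally, $F=\Delta^{-1}J-J$, so $\|f\|_{C^r}\le C(1+\|J\|_{C^r})$. Since $r\ge5$, the claim follows for small $\epsilon$. ∎
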